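\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An Approximation Scheme for Network Flow Interdiction\\ on Planar and Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network flow interdiction asks for arcs and vertices, of total cost at most a given budget, whose removal leaves the smallest possible maximum flow. Approximation schemes based on planar duality are known for planar networks with one source and one sink. We give a randomized polynomial-time bicriteria approximation scheme for all directed networks that exclude a fixed minor. It allows any number of sources and sinks, and arbitrary costs and capacities on arcs and vertices. It spends at most $1+\varepsilon$ times the budget and leaves at most $1+\varepsilon$ times the optimal flow. The result is new already for planar networks. More generally, we approximate directed cuts under any fixed number of budgets, and we obtain polynomial-time approximation schemes for min-max cut and for directed sparsest cut with product demands on the same graphs. The main tool is a layering of directed graphs that decouples the layers at small cost, even when they are joined by arcs that cannot be cut.
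\end{abstract}

\section{Introduction}

\emph{Network flow interdiction} is the problem of removing arcs and vertices from a network, within a budget, so that the remaining maximum flow is as small as possible. It is a basic model for attacks on transport networks and for the robustness of infrastructure. The problem is strongly NP-hard \cite{phillips,wood}, and its approximation is tied to that of the densest $k$-subgraph problem \cite{chestnut}.

Much more is possible on planar networks with one source and one sink. There an optimal attack is concentrated on a single circuit of the dual graph. Phillips \cite{phillips} used this to obtain a pseudo-polynomial algorithm and an approximation scheme, and Zenklusen \cite{zenklusen} added vertex removals and vertex capacities. The latter paper ends with two open directions: planar networks with many sources and sinks, and networks that are only nearly planar. In the first, the attacked cut may consist of arbitrarily many nested circuits. In the second, the planar dual is no longer available. We give one algorithm for both.

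\begin{theorem}\label{thm:main}
Fix $h$. There is a randomized algorithm that, given a $K_h$-minor-free directed interdiction network of encoding length $N$, a budget $B$ and $\varepsilon\in(0,1)$, runs in time $N^{O(1/\varepsilon^4)}$ and returns a set of arcs and vertices of cost at most $(1+\varepsilon)B$. With probability at least $1/2$, the maximum flow left after removing this set is at most $1+\varepsilon$ times the least value attainable with budget $B$.
\end{theorem}

There is no restriction on the terminals, and all numbers are given in binary. The theorem covers every proper minor-closed class, hence all networks of bounded genus or bounded crossing number. To our knowledge no such scheme was known for planar networks with many terminals. The guarantee is a bicriteria one: we do not obtain a scheme that keeps the budget exactly, and we do not decide the exact complexity question of \cite{zenklusen}.

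The algorithm first fixes the positions of some vertices relative to the cut, so that the rest of the graph falls into pieces, each carrying a small part of the cost. Linear programming then finishes the solution. Positions along a path can be guessed if the optimal cut crosses the path only a few times. To obtain such paths we first divide the graph into layers. In an undirected graph one could pay for the edges between layers. In a directed graph this fails, because a cheap cut may contain arbitrarily expensive backward arcs. Lemma~\ref{lem:layer} overcomes this by fixing whole regions between the layers to the source side or the sink side.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:complexity} reviews earlier work and reduces interdiction to a cut problem with several budgets. Sections~\ref{sec:layer} and~\ref{sec:sep} provide the layering and the separators, and Section~\ref{sec:dec} combines them. The approximation schemes follow in Section~\ref{sec:algo}.

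\section{Definitions and Notations}\label{sec:def}

Paths, trees, components and minors of a directed graph refer to the underlying undirected graph, unless we say \emph{directed}. Throughout, $h\geq5$ is fixed, constants in $O(\cdot)$ depend only on $h$, and $N$ is the encoding length of the input. Subdividing arcs and attaching pendant vertices keeps a graph $K_h$-minor-free. We may assume that the accuracy parameters $\varepsilon$ and $\delta$ are reciprocals of integers and at most $1/4$.

An \emph{interdiction network} is a directed graph $G=(V,E)$ with disjoint sets $S,T\subseteq V$ of sources and sinks. Every $r\in V\cup E$ has a capacity $u(r)$ and a cost $c(r)$, both in $\{0,1,2,\dots\}\cup\{\infty\}$. A flow is a nonnegative weighting of the directed $S$-$T$ paths that puts total weight at most $u(r)$ on each $r$. Supplies and demands are modelled by capacities of pendant terminals. The maximum flow value $\nu^{\max}(G)$ is assumed finite, and
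\[
\nu^{\max}_B(G)=\min\{\nu^{\max}(G\setminus R)\mid R\subseteq V\cup E,\ c(R)\leq B\}.
\]

A \emph{cut instance} $I$ is a directed graph $G=(V,E)$ with a nonempty list $L(v)$ of labels for each vertex. A list may contain the label $1$ (source side), the label $0$ (sink side), and any number of \emph{cut labels}. A labeling $\sigma$ chooses $\sigma(v)\in L(v)$ for all $v$. It is \emph{feasible} if no arc $(u,v)$ has $\sigma(u)=1$ and $\sigma(v)=0$. A \emph{cost function} $w$ gives every pair $(v,a)$ with $a\in L(v)$ a rational value $w(v,a)\geq0$. The cost of a full or partial labeling is the sum over its pairs.

Let $\tau$ be a partial labeling with domain $X$. The instance $I/\tau$ has the graph $G-X$. Label $0$ is removed from the out-neighbors of vertices with $\tau=1$, and label $1$ is removed from the in-neighbors of vertices with $\tau=0$. If $\tau$ violates an arc or a list becomes empty, then $\tau$ has no feasible completion. Otherwise its feasible completions are exactly the feasible labelings of $I/\tau$. The components of $G-X$ are the \emph{pieces} of $\tau$. They can be labeled independently of each other.

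For a vector $x=(x_{v,a})$, put $p_v=x_{v,1}$ and $q_v=x_{v,0}$, and let $y_v$ be the sum of $x_{v,a}$ over the cut labels. Missing labels have value zero. The polytope $P(I)$ is given by
\[
x\geq0,\qquad p_v+y_v+q_v=1\quad(v\in V),\qquad s_e:=1-p_u-q_v\geq0\quad(e=(u,v)\in E).
\]
We identify feasible labelings with its integral points and extend cost functions linearly.

\begin{lemma}\label{lem:threshold}
Every rational $x\in P(I)$ can be written in polynomial time as a convex combination of feasible labelings.
\end{lemma}

\begin{proof}
For each $v$, divide $[0,1)$ into half-open intervals of lengths $x_{v,a}$, with label $1$ first and label $0$ last. Choose one uniform $\theta\in[0,1)$ and give each vertex the label whose interval contains $\theta$. If $(u,v)$ is an arc and $u$ gets label $1$, then $\theta<p_u\leq1-q_v$, so $v$ does not get label $0$. The expectation is $x$, and there are polynomially many outcomes.
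\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Previous results}

On general networks, Burch et al.\ \cite{burch} find either a $(1+1/\varepsilon)$-approximate solution within the budget, or a superoptimal solution of cost at most $(1+\varepsilon)B$. The two factors cannot both be made close to one. Chestnut and Zenklusen \cite{chestnut} give a $2(|V|-1)$-approximation for undirected networks and show that interdiction is essentially the budgeted minimum $s$-$t$ cut problem. The Pareto curve of $s$-$t$ cuts with two objectives has no fully polynomial approximation scheme unless P${}={}$NP \cite{py}. The min-max $s$-$t$ cut problem is strongly NP-hard for a constant number of scenarios \cite{aissi}.

Apart from \cite{phillips,zenklusen}, the closest earlier result is the bicriteria scheme of Fox, Klein and Mozes \cite{fox} for bisection of undirected planar graphs. Theorem~\ref{thm:budgets} below extends its guarantee to directed graphs, vertex cuts, several cut functions and all excluded minors.

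Several of our ingredients have known origins. Layering with a random shift goes back to Baker \cite{baker} and to Klein, Plotkin and Rao \cite{kpr}, and Thorup \cite{thorup} layers directed graphs by alternating reachability. Separators made of paths are from \cite{lt,thorup,ag}. We use the reweighting method of Clarkson \cite{clarkson}, and the ellipsoid method in the manner of Carr and Vempala \cite{carr}. Related uses of duality to choose random separators appear in Fomin et al.\ \cite{fomin} and in Le's low-treewidth embeddings of minor-free metrics \cite{le}.

\subsection{Relation between network interdiction and cuts with several budgets}

\begin{problem}[Cut with $d$ budgets]\label{prob:budgets}
Given a cut instance, cost functions $c^1,\dots,c^d$ and budgets $B_1,\dots,B_d\geq0$, find a feasible labeling $\sigma$ with $c^i(\sigma)\leq B_i$ for all $i$.
\end{problem}

\begin{theorem}\label{thm:budgets}
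There is a randomized algorithm with running time $N^{O(d^4/\varepsilon^4)}$ for $K_h$-minor-free instances of Problem~\ref{prob:budgets} that either reports failure or returns a feasible labeling $\sigma$ with $c^i(\sigma)\leq(1+\varepsilon)B_i$ for all $i$. If the instance has a solution, it fails with probability at most $1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:budgets}]
Subdivide every arc and move its cost and capacity to the new vertex. Allow label $1$ at every vertex except the sinks, and label $0$ at every vertex except the sources, both at no cost. Give $v$ a cut label \emph{removed} with costs $(c(v),0)$ if $c(v)<\infty$, and a cut label \emph{saturated} with costs $(0,u(v))$ if $u(v)<\infty$.

In a feasible labeling, the vertices with cut labels meet every directed $S$-$T$ path. Conversely, cut labels on a set $X$ meeting all these paths extend to a feasible labeling: use label $1$ for the vertices reachable from $S\setminus X$ in $G-X$, and label $0$ for the others. By the max-flow min-cut theorem, budgets $(B,K)$ can therefore be met if and only if $\nu_B^{\max}(G)\leq K$. Moreover, deleting the vertices labeled \emph{removed} by a feasible $\sigma$ leaves a maximum flow of at most $c^2(\sigma)$.

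Apply Theorem~\ref{thm:budgets} with accuracy $\varepsilon/3$ for $K=0$ and for all powers $K$ of $1+\varepsilon/3$ between $1$ and $2\nu^{\max}(G)$. Return the best set found, or the empty set if there is none. Since $(1+\varepsilon/3)^2\leq1+\varepsilon$, the claim follows.
\end{proof}

Trying all budget vectors on a geometric grid, with repetitions, also gives a $(1+\varepsilon)$-approximate Pareto set for any fixed number of objectives. In particular it gives a polynomial-time approximation scheme for min-max $s$-$t$ cut. Interdiction with several resources only needs further coordinates in the label \emph{removed}. Bisection is the case in which two budgets bound the weights of the vertices labeled $0$ and $1$.

Some restriction on the graph is needed if the Small-Set Expansion Hypothesis \cite{sse} holds and NP${}\not\subseteq{}$BPP. The hypothesis gives a constant $\alpha>0$ for which it is NP-hard to tell whether, in a regular graph with $n$ vertices and $m$ edges, some $\alpha n$ vertices span at least $3\alpha m/4$ edges, or any $\alpha n$ vertices span at most $\alpha m/4$. As in \cite{zenklusen}, turn vertices into sources of unit cost and edges into unremovable sinks of unit capacity. Removing $R$ leaves a flow of $m$ minus the number of edges spanned by $R$. With $B=\alpha n$ and $\varepsilon\leq\alpha/8$, a set as in Theorem~\ref{thm:main} would span at least $5\alpha m/8$ edges in the first case, and at most $\alpha m/4+2\varepsilon\alpha m\leq\alpha m/2$ in the second.

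\section{Layering a directed graph along a fractional cut}\label{sec:layer}

This section applies to arbitrary directed graphs.

\subsection{Paths that are crossed few times}

For $x\in P(I)$, define the \emph{length} of a path $Q$ by
\[
\len_x(Q)=\sum_{v\in V(Q)}y_v+\sum_{e\in E(Q)}s_e .
\]
This is a nonnegative affine function of $x$. For a feasible labeling, each vertex with a cut label contributes one, and so does each arc from label $0$ to label $1$.

\begin{lemma}\label{lem:traces}
Given paths $Q_1,\dots,Q_r$ and an integer $\ell\geq1$, one can list in time $N^{O(r+\ell)}$ a family of partial labelings that contains the restriction to $\bigcup_iV(Q_i)$ of every feasible $\sigma$ with $\sum_i\len_\sigma(Q_i)\leq\ell$.
\end{lemma}

\begin{proof}
Mark the first vertex of each path and every vertex whose label differs from that of its predecessor on a path. Each change of label involves a cut label or an arc from $0$ to $1$. Hence at most $r+2\ell$ vertices are marked. These vertices and their labels determine the restriction.
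\end{proof}

\subsection{Decoupling the layers}

A partial labeling $\pi$ is \emph{safe} if overwriting any feasible labeling by $\pi$ gives a feasible labeling. A \emph{root path} of a rooted forest is the path from a vertex to the root of its tree.

\begin{lemma}\label{lem:layer}
Let $w$ be a cost function, $x\in P(I)$ with $w(x)\leq1$, $\xi$ a probability measure on $V$, and $D>0$. Let one root be given in each component of $G$. In polynomial time one can compute a spanning forest $F$ with these roots, a safe partial labeling $\pi$ with domain $Z$, and a partition of $V\setminus Z$ into \emph{layers}, such that:
\begin{enumerate}[i)]
\item $w(\pi)+\xi(Z)\leq8/D$;
\item no arc joins two different layers;
\item the vertices that a root path of $F$ has in any one layer lie on a subpath $Q$ with $\len_x(Q)\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dist(v)$ be the least length of a path from the root to $v$, and let $F$ be a shortest path forest. Put
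\[
m_v=\dist(v)-y_v/2,\qquad b_v=(p_v-q_v)/2 .
\]
An arc $e=(u,v)$ satisfies $s_e=b_v-b_u+(y_u+y_v)/2$. Paths may use it in both directions, so
\begin{equation}\label{eq:cone}
|m_u-m_v|\leq s_e+(y_u+y_v)/2=b_v-b_u+y_u+y_v .
\end{equation}
Thus, up to the terms $y$, the function $m+b$ increases along arcs and $m-b$ decreases. We cut both functions with the same grid.

Let $J_v^+$ and $J_v^-$ be the closed intervals of radius $y_v$ around $m_v+b_v$ and $m_v-b_v$. By \eqref{eq:cone}, every arc $(u,v)$ satisfies
\begin{equation}\label{eq:order}
\min J_u^+\leq\max J_v^+,\qquad \min J_v^-\leq\max J_u^- .
\end{equation}
Choose $\rho\in[0,D)$ uniformly, excluding the finitely many values for which the grid $\rho+D\mathbb Z$ contains an endpoint of one of these intervals. Number the open cells of the grid from left to right.

If the grid meets $J_v^+\cup J_v^-$, then $y_v>0$, and we let $\pi(v)$ be the cheapest cut label of $v$. Otherwise let $i(v)$ and $j(v)$ be the numbers of the cells containing $J_v^+$ and $J_v^-$, and proceed as follows.
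\begin{itemize}
\item If $i(v)>j(v)$, set $\pi(v)=1$. Here $b_v>0$, so $p_v>0$ and $1\in L(v)$.
\item If $i(v)<j(v)$, set $\pi(v)=0$. Here $b_v<0$, so $q_v>0$ and $0\in L(v)$.
\item If $i(v)=j(v)$, leave $v$ unlabeled and put it in layer $i(v)$.
\end{itemize}

Consider an arc $(u,v)$ such that $u$ is unlabeled or has $\pi(u)=1$, and $v$ is unlabeled or has $\pi(v)=0$. By \eqref{eq:order},
\[
j(u)\leq i(u)\leq i(v)\leq j(v)\leq j(u).
\]
So equality holds throughout, and both ends are unlabeled and lie in the same layer. This proves ii). It also proves safety: an arc violated after overwriting is of this kind, so it was violated before.

Vertex $v$ receives a cut label with probability at most $4y_v/D$. It receives label $1$ only if $b_v>0$ and the grid meets $[m_v-b_v,m_v+b_v]$, which has probability at most $2b_v/D\leq p_v/D$. Likewise it receives label $0$ with probability at most $q_v/D$. Hence $w(\pi)$ and $\xi(Z)$ each have expectation at most $4/D$. The outcome changes only at the at most $4|V|$ excluded values of $\rho$, so we can find one that satisfies i).

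If $v$ lies in layer $i$, then cell $i$ contains $J_v^+$ and $J_v^-$, and hence $[m_v-y_v,m_v+y_v]$. Let $u$ and $v$ be the first and last vertex of a root path in this layer, counted from the root. The subpath between them has length $(m_v+y_v/2)-(m_u-y_u/2)\leq D$. This proves iii).
\end{proof}

\section{Separators made of root paths}\label{sec:sep}

We need separators for every forest that Lemma~\ref{lem:layer} may return. They exist after deleting a bounded set of vertices that does not depend on the forest. We begin with a standard fact.

\begin{lemma}\label{lem:bags}
Consider a tree decomposition of a graph with vertex weights $\xi\geq0$ of total weight $W$, and let $\gamma>0$. There are at most $W/\gamma$ bags whose removal leaves only components of weight at most $\gamma$.
\end{lemma}

\begin{proof}
Root the tree. Select a deepest node such that the union of the bags of its subtree weighs more than $\gamma$. Removing its bag splits the rest of this union into components of weight at most $\gamma$ and separates them from all other vertices. Discard the union and repeat.
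\end{proof}

A graph is \emph{$k$-nearly embeddable} if it is a union $G_0\cup G_1\cup\dots\cup G_{k'}$ with $k'\leq k$ of the following kind. The graph $G_0$ is embedded in a surface of Euler genus at most $k$ and avoids the interiors of disjoint closed discs $\Delta_1,\dots,\Delta_{k'}$. The graphs $G_1,\dots,G_{k'}$ are pairwise disjoint. The vertices shared by $G_0$ and $G_i$ are the \emph{boundary vertices} $v_{i,1},\dots,v_{i,n_i}$, which lie in this order on the boundary of $\Delta_i$. Finally, $G_i$ has a path decomposition $W_{i,1},\dots,W_{i,n_i}$ with $v_{i,j}\in W_{i,j}$ and $|W_{i,j}|\leq k$.

In a tree decomposition with bags $\beta_t$, the \emph{adhesion sets} at $t$ are the intersections of $\beta_t$ with adjacent bags. The \emph{torso} at $t$ is $G[\beta_t]$ with these sets made into cliques. We use the structure theorem of Robertson and Seymour \cite{rs} in its algorithmic form \cite{dhk,gkr}; see also \cite[Section 4.1]{gm}.

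\begin{theorem}[\cite{rs,dhk,gkr}]\label{thm:rs}
There is $k=k(h)$ such that for every $K_h$-minor-free graph one can compute in polynomial time a tree decomposition with adhesion sets of size at most $k$, and sets $A_t\subseteq\beta_t$ with $|A_t|\leq k$, such that the torso at $t$ minus $A_t$ is $k$-nearly embeddable for every $t$.
\end{theorem}

Put $\kappa=(6k+7)(k+1)$. The next argument follows \cite{eppstein,dmw}. We include it because we need it for arbitrary trees.

\begin{lemma}\label{lem:nearly}
Let $Y$ be a rooted tree that is a subgraph of a $k$-nearly embeddable graph $\Gamma$. Then $\Gamma[V(Y)]$ has a tree decomposition in which every bag is covered by at most $\kappa$ root paths of $Y$.
\end{lemma}

\begin{proof}
First let $Y$ be a spanning tree of a graph of Euler genus $g$. We show that $2g+3$ root paths suffice. Take a cellular embedding and add edges, possibly loops or parallel edges, until each face has at most three corners. The duals of the edges outside $Y$ contain a spanning tree $Y^*$ of the dual graph. By Euler's formula, exactly $g$ edges are used by neither tree. Let the bag of a face consist of the root paths of its corners and of the ends of these $g$ edges. Every edge lies in a bag.

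Suppose that $v$ is not in all bags. The faces whose bags contain $v$ are those incident with the subtree of $Y$ rooted at $v$. A closed walk tightly around this subtree visits exactly these faces. It crosses the parent edge of $v$ once, and otherwise only edges dual to $Y^*$. These faces are therefore connected in $Y^*$, and we have a tree decomposition.

In the general case, take the subgraph of $G_0$ induced by the boundary vertices and the vertices of $Y$ in $G_0$. Inside $\Delta_i$, draw the path $v_{i,1}\dots v_{i,n_i}$ and a new vertex $z_i$ adjacent to all its vertices. Add a vertex $z$ adjacent to all $z_i$, and also to the root of $Y$ if that is a non-boundary vertex of $G_0$. With one handle for each edge at $z$, this graph has Euler genus at most $3k+2$.

Define a spanning tree $Y^+$ of it with root $z$. The parent of $v_{i,j}$ is $z_i$, and the neighbors of $z$ have parent $z$. Every other vertex keeps its parent in $Y$, which lies in $G_0$ because all edges at such a vertex belong to $G_0$. Apart from new vertices, a root path of $Y^+$ consists of at most one boundary vertex and part of a root path of $Y$.

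The first part gives a tree decomposition whose bags are covered by $6k+7$ root paths of $Y^+$. Replace each $v_{i,j}$ in a bag by $W_{i,j}$, and then intersect all bags with $V(Y)$. All vertices and edges of $\Gamma[V(Y)]$ are covered. For a vertex of $G_i$, the indices $j$ for which it lies in $W_{i,j}$ form an interval, and the corresponding $v_{i,j}$ form a path. So the bags containing it form a subtree. Each bag is covered by $(6k+7)(k+1)$ root paths of $Y$.
\end{proof}

Root the decomposition of Theorem~\ref{thm:rs}. For a set $M$ of its nodes, call $C=\bigcup_{t\in M}\beta_t$ the \emph{core}. Let $A$ be the union, over $t\in M$, of $A_t$ and the adhesion set between $t$ and its parent, if it has one. Then $|A|\leq2k|M|$. Write $G'=G-A$ and $V'=V\setminus A$. In each component of $G'$ fix a root, taken from $C$ whenever possible.

\begin{lemma}\label{lem:shatter}
Let $F$ be a spanning forest of $G'$ with these roots, let $\xi\geq0$ be weights on $V'$, and let $\gamma>0$. There is a union $X$ of at most $\kappa\,\xi(V')/\gamma$ root paths of $F$ such that every component of $G'-X$ that meets $C$ has weight at most $\gamma$.
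\end{lemma}

\begin{proof}
We treat separately each component $H$ of $G'$ that meets $C$. It meets $\beta_t$ for only one $t\in M$. Indeed, the tree path between two nodes of $M$ uses the parent edge of one of them, and the adhesion set of that edge lies in $A$.

The neighbors of any component of $G-\beta_t$ form a clique of the torso at $t$. Join each non-root vertex of $V(H)\cap\beta_t$ to its nearest proper $F$-ancestor in $\beta_t$. This gives a rooted tree $Y$ in the torso minus $A_t$, and each root path of $Y$ lies in a root path of $F$. Take the decomposition of Lemma~\ref{lem:nearly} for $Y$.

For each component $J$ of $H-\beta_t$, the clique formed by its neighbors in $H$ lies in some bag. Attach to that bag a new leaf bag consisting of $J$ and these neighbors. This is a tree decomposition of $H$, and Lemma~\ref{lem:bags} selects at most $\xi(V(H))/\gamma$ of its bags. Replace each selected new leaf by the adjacent bag, and put into $X$ the root paths covering the resulting bags.

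If the leaf of $J$ was selected, then $X$ contains all neighbors of $J$, and $J$ is disjoint from $C$. So a component of $H-X$ that meets $C$ avoids all originally selected bags, and its weight is at most $\gamma$.
\end{proof}

\section{Decomposing an unknown cut}\label{sec:dec}

In the following theorem, neither $\sigma$ nor $\mu$ is known to the algorithm.

\begin{theorem}\label{thm:dec}
Given a $K_h$-minor-free cut instance, a cost function $w$ and $\delta>0$, one can sample in time $N^{O(1/\delta^2)}$ a partial labeling $\tau$ and a subset $Z$ of its domain with the following property. For every feasible $\sigma$ with $w(\sigma)\leq1$ and every probability measure $\mu$ on $V$, with probability at least $N^{-O(1/\delta^2)}$:
\begin{enumerate}[i)]
\item overwriting $\sigma$ by $\tau$ gives a feasible labeling $\sigma'$ that agrees with $\sigma$ outside $Z$;
\item $w(\tau|_Z)\leq\delta$ and $\mu(Z)\leq\delta$;
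\item every piece of $\tau$ has $\mu$-measure at most $\delta$.
\end{enumerate}
\end{theorem}

The rest of this section proves the theorem. Whenever a step cannot be carried out, the algorithm returns the empty labeling. Put $\gamma=\delta/6$ and $\ell=8\kappa/\gamma^2+1$.

\subsection{Guessing the core}

By Lemma~\ref{lem:bags}, there is a set $M$ of at most $1/\delta$ nodes such that every component of $G-C$ has $\mu$-measure at most $\delta$. Choose at random a set of at most $1/\delta$ nodes and a labeling $\tau_A$ of the corresponding set $A$. With probability at least $N^{-O(1/\delta)}$ we obtain this $M$ and $\tau_A=\sigma|_A$. We condition on this event, and may assume $V'\neq\emptyset$. Let
\[
I'=I/\tau_A,\qquad P'=\{x\in P(I')\mid w(x)\leq1\}.
\]
The restriction of $\sigma$ to $V'$ belongs to $P'$.

\subsection{Separators that are short for every cheap cut}

Let $\xi$ be a known rational probability measure on $V'$. A \emph{plan} for $\xi$ consists of a safe partial labeling $\pi$ of $I'$, with domain $Z$, and at most $\kappa/\gamma$ paths $Q_i$ in $G'$, such that
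\begin{itemize}
\item $w(\pi)\leq\gamma$ and $\xi(Z)\leq\gamma$;
\item every component of $G'-Z-\bigcup_iV(Q_i)$ that meets $C$ has $\xi$-measure at most $\gamma$.
\end{itemize}
The length of the plan at $x$ is $\sum_i\len_x(Q_i)$.

\begin{lemma}\label{lem:plan}
One can compute a probability distribution on plans for $\xi$ whose expected length is at most $\ell$ at every $x\in P'$. The running time is $N^{O(1/\gamma)}$ times a polynomial in the encoding length of $\xi$.
\end{lemma}

\begin{proof}
First let $x\in P'$ be given. Apply Lemma~\ref{lem:layer} to $I'$ with $D=8/\gamma$ and the roots fixed in Section~\ref{sec:sep}. For each layer $U$, apply Lemma~\ref{lem:shatter} to the weights that equal $\xi$ on $U$ and zero elsewhere. This gives at most $\kappa\,\xi(U)/\gamma$ root paths, which we find by enumeration. Shorten each to a subpath of length at most $D$ containing all its vertices in $U$, and drop it if it has none. Altogether there are at most $\kappa/\gamma$ paths, of total length at most $\ell-1$.

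A component left after deleting $Z$ and these paths lies in a single layer $U$. It therefore avoids the unshortened root paths chosen for $U$. If it meets $C$, its measure is at most $\gamma$. We have thus found a plan of length at most $\ell-1$ at $x$.

It follows that the polyhedron
\[
\{x\in P'\mid\text{every plan has length at least $\ell$ at $x$}\}
\]
is empty, and the construction is a separation oracle for it. All inequalities have polynomial encoding length. The ellipsoid method \cite[Chapter 6]{gls} therefore produces polynomially many plans whose inequalities already have no common solution in $P'$. By the minimax theorem, some distribution on these plans has expected length at most $\ell$ throughout $P'$. It can be computed by linear programming.
\end{proof}

\subsection{Locating the unknown measure}

The measure $\mu$ may be concentrated on a tiny part of the graph. We locate it in a logarithmic number of rounds, each of which needs only a guess among $O(1/\gamma)$ options.

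Start with weights $\omega_v=1$ for $v\in V'$. In each round, let $\xi=\omega/\omega(V')$ and draw a plan by Lemma~\ref{lem:plan}. Pack the components that it leaves and that meet $C$ greedily into at most $1/\gamma+1$ groups, each of $\xi$-measure at most $2\gamma$. Call these groups and the set $Z$ the \emph{candidates}. Choose uniformly among the at most $1/\gamma+3$ following options: stop, or double the weights in one candidate and start a new round. Give up after $1+(2/\delta)\log_2|V|$ rounds.

Call a round \emph{good} if the plan has length at most $2\ell$ at $\sigma$, and one of the following happens:
\begin{itemize}
\item a candidate of $\mu$-measure greater than $\delta$ is doubled;
\item no such candidate exists and the algorithm stops.
\end{itemize}
By Markov's inequality, a round is good with probability at least $1/(2/\gamma+6)$, whatever happened in earlier rounds.

After $t$ good rounds that double a candidate,
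\[
t\delta\ \leq\ \sum_{v\in V'}\mu(v)\log_2\omega_v\ \leq\ \log_2\omega(V')\ \leq\ \log_2|V|+t\log_2(1+2\gamma)\ \leq\ \log_2|V|+t\delta/2 .
\]
Hence $t\leq(2/\delta)\log_2|V|$. With probability at least $N^{-O(\delta^{-1}\log\delta^{-1})}$, all rounds are therefore good and the algorithm stops.

Only now do we guess labels on paths. For the paths of the last plan, choose a uniform member of the list of Lemma~\ref{lem:traces} with bound $2\ell$. It agrees with $\sigma$ with probability at least $N^{-O(1/\delta^2)}$. Let $\tau$ be $\tau_A$ on $A$, $\pi$ on $Z$, and the guessed labeling on the path vertices outside $Z$.

Suppose all these events occur. Property i) holds because $\pi$ is safe in $I'$. Property ii) holds because $w(\pi)\leq\gamma$ and $Z$ was a candidate in the last round. A piece that meets $C$ lies in a candidate of that round, and any other piece lies in a component of $G-C$. This gives iii) and proves Theorem~\ref{thm:dec}.\qed

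\section{Approximation schemes}\label{sec:algo}

\subsection{Cuts with several budgets}

\begin{proof}[Proof of Theorem~\ref{thm:budgets}]
A zero budget is enforced by deleting the labels that have positive cost for it. After scaling we may thus assume $B_i=1$ for all $i$. Put
\[
w=\frac1d\sum_{i=1}^dc^i,\qquad\eta=\varepsilon/3,\qquad\delta=\eta^2/d^2 .
\]
Let $\sigma$ be a solution. Since $w(\sigma)\leq1$, there is a probability measure $\mu$ with $\mu(v)\geq w(v,\sigma(v))$ for all $v$. Sample $\tau$ by Theorem~\ref{thm:dec}, and suppose that i)--iii) hold. Then $\sigma'$ shows that the linear program
\[
x\in P(I/\tau),\qquad c^i(\tau)+c^i(x)\leq1+d\delta\ \ \text{for all }i,\qquad w(x|_J)\leq\delta\ \ \text{for all pieces }J
\]
is feasible. Compute a solution $x$.

On each piece $J$, write $x|_J$ as a convex combination of feasible labelings by Lemma~\ref{lem:threshold}. Discard those of $w$-cost greater than $\delta/\eta$. By Markov's inequality their coefficients sum to at most $\eta$. Let $\Sigma_J$ be the set of remaining labelings. Rescaling their coefficients solves the system
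\[
z\geq0,\qquad\sum_{\varphi\in\Sigma_J}z_{J,\varphi}=1\ \ \text{for all }J,\qquad
c^i(\tau)+\sum_J\sum_{\varphi\in\Sigma_J}z_{J,\varphi}\,c^i(\varphi)\leq\frac{1+d\delta}{1-\eta}\ \ \text{for all }i .
\]
Compute a vertex of this polytope. Its number of positive entries exceeds the number of pieces by at most $d$, so at most $d$ pieces have more than one. Complete $\tau$ by choosing in each piece a labeling with a positive entry. The result is feasible. Each exceptional piece adds at most $d\delta/\eta$ to each cost, so every cost is at most
\[
\frac{1+d\delta}{1-\eta}+\frac{d^2\delta}{\eta}\leq\frac{1+\eta^2}{1-\eta}+\eta\leq1+3\eta=1+\varepsilon .
\]
The output can be checked, and $N^{O(1/\delta^2)}$ independent trials give success probability at least $1/2$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\subsection{Directed sparsest cut}

A further measure of vulnerability is the least cost per unit of separated demand. Let the arcs and vertices of a directed graph have costs in $\{0,1,2,\dots\}\cup\{\infty\}$, and let $g$ be a rational probability measure on the vertices. Subdivide the arcs, giving the new vertices weight zero. Allow the labels $0$ and $1$ everywhere at no cost, and a cut label of cost $c(v)$ wherever this is finite. Put
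\[
a(\sigma)=g(\{v\mid\sigma(v)\neq0\}),\qquad b(\sigma)=g(\{v\mid\sigma(v)\neq1\}).
\]
Note that $a(\sigma)+b(\sigma)\geq1$.

\begin{problem}[Directed sparsest cut with product demands]\label{prob:sparse}
Minimize $c(\sigma)/(a(\sigma)b(\sigma))$ over the feasible labelings with $a(\sigma)b(\sigma)>0$.
\end{problem}

If only arcs have finite costs, this is the minimum over $U\subseteq V$ of the cost of the arcs leaving $U$ divided by $g(U)g(V\setminus U)$. For uniform demands, a constant factor is known on undirected minor-free graphs \cite{kpr} and a factor $O(\sqrt{\log|V|})$ on general directed graphs \cite{acmm}.

\begin{theorem}\label{thm:sparse}
Problem~\ref{prob:sparse} has a randomized polynomial-time approximation scheme on $K_h$-minor-free directed graphs.
\end{theorem}

\begin{proof}
An optimum of zero is found by Lemma~\ref{lem:threshold}: for all vertices $u,v$ of positive weight, forbid label $0$ at $u$ and label $1$ at $v$, and minimize the cost. Otherwise let $\sigma$ be optimal, with values $a^*,b^*,c^*>0$. By also running the algorithm with all arcs reversed, we may assume $a^*\leq b^*$. Guess $c_0\in[c^*,(1+\varepsilon)c^*]$. This and all further guesses range over polynomially many values, and we return the best labeling found.

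\emph{Case 1: $a^*\geq\varepsilon^2$.} Guess $a_0\in[a^*-\varepsilon^3,a^*]$ and $b_0\in[b^*-\varepsilon^3,b^*]$. Apply Theorem~\ref{thm:budgets} with accuracy $\varepsilon^3$ to the cost functions $c$, $1-a$, $1-b$ and the budgets $c_0$, $1-a_0$, $1-b_0$. The output has cost at most $(1+\varepsilon)^2c^*$ and satisfies $a\geq(1-2\varepsilon)a^*$ and $b\geq(1-2\varepsilon)b^*$.

\emph{Case 2: $a^*<\varepsilon^2$.} Apply Theorem~\ref{thm:dec} with $w=c/c_0$ and $\delta=\varepsilon^2/2$. Take for $\mu$ the average of $g$ and of $g$ conditioned on $\{v\mid\sigma(v)\neq0\}$. In a successful trial, each piece has $g$-weight at most $\varepsilon^2$, and
\[
c(\sigma')\leq(1+\varepsilon)^2c^*,\qquad(1-\varepsilon^2)a^*\leq a(\sigma')\leq2\varepsilon^2 .
\]
Guess $\lambda$ with $c(\sigma')/a(\sigma')<\lambda\leq(1+O(\varepsilon))c^*/a^*$. By Lemma~\ref{lem:threshold} we can compute feasible completions $\sigma_0$ and $\sigma_1$ of $\tau$ that minimize $c+\lambda a$ and $c-\lambda a$, respectively. Comparison with $\sigma'$ gives
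\[
c(\sigma_0)+\lambda a(\sigma_0)\leq4\lambda\varepsilon^2,\qquad c(\sigma_1)<\lambda a(\sigma_1).
\]
If $a(\sigma_1)\leq\varepsilon$, then $\sigma_1$ has ratio at most $\lambda/(1-\varepsilon)$.

Otherwise pass from $\sigma_0$ to $\sigma_1$ one piece at a time. As $\sigma_1$ minimizes $c-\lambda a$ on each piece, this quantity never exceeds $4\lambda\varepsilon^2$. The value $a$ starts at no more than $4\varepsilon^2\leq\varepsilon$ and changes by at most $\varepsilon^2$ per step. The first labeling with $a>\varepsilon$ thus has $a\leq2\varepsilon$ and $c\leq(1+4\varepsilon)\lambda a$. Its ratio is at most $(1+4\varepsilon)\lambda/(1-2\varepsilon)$.

Since $c^*/a^*$ is at most the optimum, both cases give a factor $1+O(\varepsilon)$. Repeating the trials and rescaling $\varepsilon$ completes the proof.
\end{proof}

\section{Conclusions}

The trade-off between interdiction cost and remaining flow can be approximated arbitrarily well in randomized polynomial time on every proper minor-closed class of directed networks, with any number of terminals and with vertex removals. Under the Small-Set Expansion Hypothesis, and unless NP${}\subseteq{}$BPP, these are the only minor-closed classes for which this is possible.

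With two interdiction resources, some excess over the budgets is unavoidable unless NP${}\subseteq{}$BPP. Take parallel $s$-$t$ paths of two arcs each, with cost vectors $(a_i,0)$ and $(0,a_i)$. Stopping all flow with both budgets equal to $\frac12\sum_ia_i$ is the partition problem. With one resource, we do not know whether the budget can be kept exactly, even on planar networks. We also leave open whether the scheme can be made deterministic, and whether its exponent can be made independent of $\varepsilon$.

\end{document}
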